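\documentclass[10pt, leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\FL{\mathbf{F}}
\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\W{\mathbf{Z}}
\def\bt{\mathbf{t}}
\def\0{\mathbf{0}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\La{\mathfrak{L}}
\newcommand{\dg}[1]{\langle #1 \rangle}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Frac}{Frac}

\title{A short proof of the linearity of compact $R$-analytic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Casals-Ruiz and Zozaya that compact analytic groups over pro-$p$ domains of characteristic zero are linear. On an open subgroup, the representation is given by a single power series.
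\end{abstract}

\maketitle

\section{Introduction}

Among the basic facts in Lazard's theory \cite{La} is that a compact $p$-adic analytic group has a faithful representation by matrices over $\Z_p$. Analytic groups make sense, more generally, over any \emph{pro-$p$ domain} $R$, that is, over a complete Noetherian local domain with finite residue field of characteristic $p$, such as $\Z_p[[t_1, \dots, t_m]]$; see \cite[Chapter 13]{DDMS}. Lubotzky and Shalev \cite[Question 2]{LS} asked whether linearity persists in this setting.

Positive answers were first obtained for just-infinite groups (Jaikin-Zapirain \cite{Ja02}), for $\Z_p[[t]]$-perfect groups (Camina and du Sautoy \cite{CD}), and for finitely generated groups in characteristic zero (Jaikin-Zapirain \cite{Ja06}). Casals-Ruiz and Zozaya \cite{CZ} then settled the characteristic zero case in full. They specialise the group to a family of $p$-adic analytic groups, represent all of these in a common degree by means of the Lazard correspondence and a quantitative Ado Theorem for lattices, and assemble the representations in an ultrapower.

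In this paper we prove their theorem directly. The proof also shows that the representation can be taken to be continuous.

\begin{theorem}\label{main}
Let $G$ be a compact $R$-analytic group, where $R$ is a pro-$p$ domain of characteristic zero. Then $G$ is linear. More precisely, $G$ has a faithful continuous representation of finite degree over a complete valued field $K$ that depends only on $R$.
\end{theorem}

There are two steps. The classical Ado Theorem, over the fraction field of $R$, gives a matrix power series that is formally multiplicative, and whose coefficients of degree $k$ have denominator $k!\,a^k$ for a fixed $a \in R$, see Subsection \ref{formal}. Since $R$ embeds continuously in a complete valued field, this series converges on an open subgroup whatever $a$ is, see Subsection \ref{field}. As $R$ is never specialised, no uniform bounds and no model theory are required. Nor do we use uniform groups, the Baker-Campbell-Hausdorff formula, or the case $R = \Z_p$.

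The ingredients are not new. The algebra in Subsection \ref{formal} is the algebra of point distributions of a formal group, and its identification with the enveloping algebra is a classical result, usually attributed to Cartier. For this, and for the local integration of Lie algebra homomorphisms over a complete field, see \cite[Part II, Chapter V]{Serre}; we prove the little that we need. The closest earlier argument is that of \cite{Ja06}, which already enlarges $R$ inside a valued completion of its fraction field and passes to an open subgroup. There the Lie algebra is represented over the enlarged ring by a theorem of Weigel, and finite generation is used to verify the hypothesis of that theorem. Our observation is that a representation over the field suffices, because its denominators only affect the size of the open subgroup.

\section{Proof of Theorem \ref{main}}

\subsection{Notation and conventions}\label{notation}

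From now on $R$ is a pro-$p$ domain of characteristic zero, with maximal ideal $\m$ and fraction field $Q$. The symbols $\X, \Y, \W$ denote $d$-tuples of variables. For $\alpha \in \N_0^d$ we put $\dg{\alpha} = \sum_i \alpha_i$, $\alpha! = \prod_i \alpha_i!$ and $\X^\alpha = \prod_i X_i^{\alpha_i}$, and $e_1, \dots, e_d \in \N_0^d$ are the unit vectors. Over a valued field, $\|\cdot\|$ is the largest absolute value of the entries of a vector or matrix.

We quote three classical theorems.
\begin{itemize}
\item \emph{Ado's Theorem} \cite[Chapter VI]{Jac}: a finite-dimensional Lie algebra over a field of characteristic zero has a faithful finite-dimensional representation over that field.
\item \emph{Cohen's Structure Theorem} \cite{Cohen}: $R$ is finitely generated as a module over a subring $P = \Z_p[[t_1, \dots, t_m]]$. We write $\n$ for the maximal ideal of $P$.
\item A non-archimedean absolute value on a field extends to every finite field extension \cite[Chapter XII]{Lang}.
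\end{itemize}

Note also that a non-zero power series $f$ over $R$ in $s$ variables cannot vanish on all of $p^N\Z^s$, where $N \geq 1$. Indeed, let $f_k$ be its lowest non-zero homogeneous part, of degree $k$, and choose $z \in \Z^s$ with $f_k(z) \neq 0$. Then $f(p^jz) \in p^{jk}(f_k(z) + p^jR)$, so $f(p^jz) \neq 0$ for large $j$.

\subsection{Reduction to \texorpdfstring{$R$}{R}-standard groups}\label{standard}

An open subgroup of $G$ has finite index, and inducing a faithful continuous representation from it gives a faithful continuous representation of $G$. It is therefore enough to represent some open subgroup.

By \cite[Theorem 13.20]{DDMS}, $G$ has an open \emph{$R$-standard} subgroup $S$. This means that $S$ can be identified, as a topological space, with the set of $d$-tuples of elements of the ideal $\m^N$, for some $d$ and some $N \geq 1$, so that the identity is $\0$ and
$$xy = \FL(x,y) \qquad (x, y \in S)$$
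for a $d$-tuple $\FL$ of series in $R[[\X, \Y]]$. In particular $S$ is profinite. The identities
\begin{equation}\label{law}
\FL(\X, \0) = \X = \FL(\0, \X), \qquad \FL(\FL(\X,\Y),\W) = \FL(\X,\FL(\Y,\W))
\end{equation}
hold at all points of $S$, and hence hold formally by Subsection \ref{notation}.

Define $c_{\alpha,\beta}^{\gamma} \in R$ by
$$\FL(\X,\Y)^\gamma = \sum_{\alpha, \beta \in \N_0^d} c_{\alpha,\beta}^{\gamma}\, \X^\alpha \Y^\beta .$$
By \eqref{law}, $\FL$ agrees with $\X + \Y$ in degrees at most one, so
\begin{equation}\label{lowest}
\FL(\X,\Y)^\gamma = (\X+\Y)^\gamma + \text{terms of degree greater than } \dg{\gamma}.
\end{equation}
In particular, $c_{\alpha,\beta}^{\gamma} = 0$ unless $\dg{\gamma} \leq \dg{\alpha} + \dg{\beta}$.

\subsection{Matrix representation of the formal group law}\label{formal}

We now construct a series $\rho(\X) = \sum_\alpha M_\alpha \X^\alpha$ with $\rho(\X)\rho(\Y) = \rho(\FL(\X,\Y))$. This equation, written coefficient by coefficient, is condition (ii) below.

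\begin{proposition}\label{matrices}
There exist $n \in \N$, a non-zero $a \in R$ and matrices $M_\alpha \in \Mat_n(Q)$, for $\alpha \in \N_0^d$, such that
\begin{itemize}
\item[(i)] $M_{\0} = I$, and $M_{e_1}, \dots, M_{e_d}$ are linearly independent over $Q$;
\item[(ii)] $M_\alpha M_\beta = \sum_\gamma c_{\alpha,\beta}^{\gamma} M_\gamma$ for all $\alpha$ and $\beta$;
\item[(iii)] $k!\, a^k M_\alpha \in \Mat_n(R)$ whenever $\dg{\alpha} \leq k$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $U$ be the $Q$-vector space with basis $\{u_\alpha\}_{\alpha \in \N_0^d}$ and bilinear product
$$u_\alpha u_\beta = \sum_\gamma c_{\alpha,\beta}^{\gamma} u_\gamma .$$
The coefficients of $u_\delta$ in $(u_\alpha u_\beta)u_\gamma$ and in $u_\alpha (u_\beta u_\gamma)$ are those of $\X^\alpha\Y^\beta\W^\gamma$ in $\FL(\FL(\X,\Y),\W)^\delta$ and in $\FL(\X,\FL(\Y,\W))^\delta$, respectively. Thus, by \eqref{law}, $U$ is an associative algebra with identity $u_{\0}$. By \eqref{lowest},
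\begin{equation}\label{rec}
u_\alpha u_{e_i} = (\alpha_i + 1)\, u_{\alpha + e_i} + \sum_{\dg{\gamma} \leq \dg{\alpha}} c_{\alpha, e_i}^{\gamma} u_\gamma .
\end{equation}
Here $u_{\0}$ does not occur on the right, since $\FL(\X,\Y)^{\0} = 1$. Taking $\alpha = e_j$, we see that $u_{e_j}u_{e_i} - u_{e_i}u_{e_j}$ lies in the span $\La$ of $u_{e_1}, \dots, u_{e_d}$. So $\La$ is a Lie algebra.

The universal enveloping algebra of $\La$ is spanned by the ordered monomials $u_{e_1}^{\alpha_1} \cdots u_{e_d}^{\alpha_d}$. By \eqref{rec} and induction, the image of such a monomial in $U$ is $\alpha!\, u_\alpha$ plus a combination of the $u_\gamma$ with $\dg{\gamma} < \dg{\alpha}$. As $Q$ has characteristic zero, these images form a basis of $U$. Hence $U$ is the universal enveloping algebra of $\La$, and Ado's Theorem gives a homomorphism of unital $Q$-algebras $U \to \Mat_n(Q)$ that is injective on $\La$. Let $M_\alpha$ be the image of $u_\alpha$. Then (i) and (ii) hold.

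Choose a non-zero $a \in R$ such that $aM_{e_i} \in \Mat_n(R)$ for all $i$. We prove (iii) by induction on $k$, the case $k = 0$ being clear. For $k \geq 1$ we only need to treat $M_\beta$ with $\dg{\beta} = k$. For every $i$ we have
$$(k-1)!\, a^k \beta_i M_\beta \in \Mat_n(R).$$
This is trivial if $\beta_i = 0$, and otherwise it follows from \eqref{rec} with $\alpha = \beta - e_i$ and the induction hypothesis. Summing over $i$ gives $k!\, a^k M_\beta \in \Mat_n(R)$.
\end{proof}

\subsection{Embedding into a complete field}\label{field}

It remains to find a field in which the series can be summed. The following fact is well known (compare \cite[Section 2]{Ja06}).

\begin{lemma}\label{valuation}
There is a non-archimedean absolute value on $Q$ such that $|p| = 1/p$, $|r| \leq 1$ for all $r \in R$, and the inclusion of $R$, with its $\m$-adic topology, in $Q$ is continuous.
\end{lemma}

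\begin{proof}
For non-zero $f \in P$ put $|f| = p^{-v}$, where $p^v$ is the largest power of $p$ dividing $f(pt_1, \dots, pt_m)$ in $P$. Since $P/pP$ is a domain, this defines a non-archimedean absolute value. It is at most $1$ on $P$ and at most $1/p$ on $\n$. Extend it to $\Frac P$, and then to the finite extension $Q$.

Each $r \in R$ satisfies a monic equation over $P$, so $|r| \leq 1$. The local ring $R/\n R$ is finite, so $\m^\ell \subseteq \n R$ for some $\ell$. Hence $|r| \leq p^{-k}$ for all $r \in \m^{\ell k}$, which gives continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be the completion of $Q$ for the absolute value of Lemma \ref{valuation}. Take $a$ and $M_\alpha$ from Proposition \ref{matrices}, and put $B = p/|a| > 1$. Since $|k!| \geq p^{-k}$, part (iii) gives
$$\|M_\alpha\| \leq B^{\dg{\alpha}} .$$
By part (i), the linear map $x \mapsto \sum_i x_i M_{e_i}$ has a linear left inverse, so there is $\kappa > 0$ such that $\|\sum_i x_i M_{e_i}\| \geq \kappa \|x\|$ for all $x \in Q^d$.

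Choose $\varepsilon > 0$ with $B\varepsilon < 1$ and $B^2 \varepsilon < \kappa$. By Lemma \ref{valuation}, the set $\{x \in S : \|x\| \leq \varepsilon\}$ is a neighbourhood of the identity in the profinite group $S$, so it contains an open subgroup $H$. The series
$$\rho(x) = \sum_\alpha x^\alpha M_\alpha$$
converges uniformly on $H$, and defines a continuous map $\rho \colon H \to \Mat_n(K)$ with $\rho(\0) = I$. For $x, y \in H$, part (ii) gives
$$\rho(x)\rho(y) = \sum_{\alpha, \beta, \gamma} c_{\alpha,\beta}^{\gamma}\, x^\alpha y^\beta M_\gamma = \sum_\gamma \FL(x,y)^\gamma M_\gamma = \rho(xy).$$
The triple sum may be taken in any order, because its general term vanishes unless $\dg{\gamma} \leq \dg{\alpha} + \dg{\beta}$, and then has norm at most $(B\varepsilon)^{\dg{\alpha} + \dg{\beta}}$. Also, by continuity, the series $\FL(x,y)^\gamma$ has the same sum in $K$ as in $R$. Thus $\rho$ is a homomorphism $H \to \GL_n(K)$.

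Finally, if $x \in H$ and $x \neq \0$, then
$$\Big\| \rho(x) - I - \sum_i x_i M_{e_i} \Big\| \leq B^2 \|x\|^2 < \kappa \|x\| \leq \Big\| \sum_i x_i M_{e_i} \Big\|,$$
so $\rho(x) \neq I$. Hence $\rho$ is faithful, and the theorem follows by inducing $\rho$ from $H$ to $G$.
\end{proof}

We close with a by-product, which plays no part in the proof above.

\begin{remark}
Summing the same series in a different ring shows that $G$ is isomorphic to a closed subgroup of a general linear group over $R$ itself. This is the form of linearity obtained in \cite{Ja06} for finitely generated groups, and the substitution below is a variant of one used there.

Replace $a$ by a multiple so that the left inverse in the last proof has coefficients in $a^{-1}R$. Embed $Q$ in $\Mat_s(\Frac P)$, where $s = [Q : \Frac P]$, by the regular representation. The finitely generated $P$-module $a^{-1}R$ then lies in $b^{-1}\Mat_s(P)$ for some non-zero $b \in P$. By Subsection \ref{notation}, there is $z \in p\Z^m$ with $b(z) \neq 0$; let $v$ be the $p$-adic valuation of $b(z)$. The substitution $\bt \mapsto z + p^{v+1}\bt$ is an injective endomorphism of $P$ that sends $\n$ into $pP$ and $b$ to $p^v$ times a unit. Applied entrywise, it yields an embedding of rings
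$$R[1/(pa)] \hookrightarrow \Mat_s(P[1/p])$$
that sends $\n^k R$ into $p^{k-v}\Mat_s(P)$ for every $k \geq 0$.

Give $\Mat_s(P[1/p])$ the $p$-adic norm with unit ball $\Mat_s(P)$. This norm is complete, ultrametric and submultiplicative, and the embedding is bounded and continuous on $R$. The proof of Theorem \ref{main} now applies with $K$ replaced by the closure of $R[1/(pa)]$, a commutative ring. The only change is that $R$ is bounded by $p^v$ instead of $1$: one takes $B = p^{2v+1}$, and the estimate for the triple sum acquires a factor $p^v$. Every term of $\rho(x)$ has norm at most $1$, so $\rho$ is an injective homomorphism $H \to \GL_{ns}(P) \leq \GL_{ns}(R)$. It is continuous for the $p$-adic topology on the target, and hence for the $\m$-adic one. The induced representation of $G$ is faithful and continuous, and its image is closed by compactness.
\end{remark}

\end{document}
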